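\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\D}{\mathsf D}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Counterexamples of small rank]{Counterexamples of small rank to the van Emde Boas--Kruyswijk conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Geroldinger, Wang and Zeng recently proved that, if $n>1$ is not a prime power, then the Davenport constant satisfies $\D(C_n^r)>r(n-1)+1$ from some rank of order $n$ onwards. We show that a rank polynomial in the largest prime power dividing $n$ suffices. For squarefree $n$, rank $1+13\sum_{p\mid n}p$ suffices. The lower bound for the excess per unit of rank improves in the same proportion. In particular there are infinitely many $n$ with a counterexample of rank $O(\log^2n/\log\log n)$, and the threshold $N(r)$ beyond which equality holds in rank $r$ is at least $\exp(c\sqrt{r\log r})$ for large $r$.
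\end{abstract}
\maketitle

\section{Introduction}

The Davenport constant $\D(G)$ of a finite abelian group $G$ is the least $\ell$ such that every sequence of $\ell$ elements of $G$ has a nonempty zero-sum subsequence. A sequence without such a subsequence is \emph{zero-sumfree}. Always $\D(C_n^r)\ge r(n-1)+1$. Kruyswijk and Olson \cite{Olson} proved equality when $n$ is a prime power or $r\le2$, and van Emde Boas and Kruyswijk \cite{EK} conjectured equality in general.

\subsection*{Previous results}
Gao, Geroldinger, Wang and Zeng \cite[Theorem 1.1]{GGWZ} disproved the conjecture. If $n=PQ$ with $P,Q>1$ coprime, they showed for all $r\ge1$ that
\begin{equation}\label{eq:main}
 \D(C_n^r)\ \ge\ r(n-1)+1+\Big\lfloor\frac{r-1}{\rho}\Big\rfloor
\end{equation}
with $\rho=9(2n-P-Q)+8$. For $n=2k$ with $k\ge3$ odd they obtained $\rho=5k-1$, and for $n=6$ they state the excess $\lfloor2(r-1)/15\rfloor$ \cite[end of \S3]{GGWZ}. Ning \cite{Ning} used these examples to disprove the Alon--Friedland--Kalai conjecture on divisible subgraphs. In all these results $\rho$ has order $n$.

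In the other direction, Wang \cite{Wang} proved $\D(C_n^r)\le\frac{16}5rn$, and Girard \cite{Girard} proved $\D(C_n^r)\sim rn$ for fixed $r$. By \cite[Theorem 1.2]{GGWZ}, for each $r$ there is a least positive integer $N(r)$ such that $\D(C_n^r)=r(n-1)+1$ for all $n>N(r)$. The examples above give only $N(r)\ge2r/5-O(1)$.

\subsection*{New results}
We show that $\rho$ can be taken to be a \emph{sum} of contributions from the coprime factors of $n$, each bounded by a polynomial in that factor alone. Throughout, $C=5\cdot10^4$.

\begin{theorem}\label{thm:main}
Let $n=m_1\cdots m_t$, where $t\ge2$ and the $m_i>1$ are pairwise coprime. For each $i$ let $\rho_i$ be any one of the following numbers:
\begin{enumerate}
\item[(a)] $6(n-n/m_i)+13$;
\item[(b)] $13m_i$, provided that $m_i$ is prime;
\item[(c)] $Cm_i^7$.
\end{enumerate}
Then \eqref{eq:main} holds for every $r\ge1$ with $\rho=\rho_1+\dots+\rho_t$.
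\end{theorem}

Thus for every squarefree composite $n$,
\[
 \D(C_n^r)\ \ge\ r(n-1)+1+\bigg\lfloor\frac{r-1}{13\sum_{p\mid n}p}\bigg\rfloor .
\]
For any $n>1$ that is not a prime power, (c) allows $\rho=Cy^8$, where $y$ is the largest prime power dividing $n$. Choice (a) allows $\rho=6(2n-P-Q)+26$. Since $2n-P-Q\ge7$, this is smaller than the value in \cite[Theorem 1.1]{GGWZ} for every $n$.

For $n>1$ not a prime power, let $R(n)$ be the least $r$ with $\D(C_n^r)>r(n-1)+1$. Then \eqref{eq:main} gives $R(n)\le\rho+1$. Let $P^+(n)$ be the largest prime factor of $n$.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(i)] If $n$ is the product of the primes up to $x$ and $x\to\infty$, then
\[R(n)\le\big(\tfrac{13}2+o(1)\big)\frac{\log^2n}{\log\log n}.\]
\item[(ii)] As $r\to\infty$, we have $\log N(r)\ge(1-o(1))\sqrt{(r\log r)/13}$.
\item[(iii)] Outside a set of integers of density zero, $R(n)\le P^+(n)\log n$. For each $0<\theta<1$ the set of $n$ with $R(n)\le n^\theta$ has positive lower density, and this lower density tends to $1$ as $\theta\to1$.
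\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} also improves the special value $\rho=5k-1$ for almost all odd $k$, and for every odd squarefree composite $k>99$. It does not improve that value when $k$ is a prime power; this includes $n=6$. The constants and the exponent $7$ are not optimized.

\subsection*{Method and credit}
We build systems of linear congruences whose Boolean solutions compute the OR of two bits, using $n-1$ auxiliary variables per congruence. This can be done separately modulo each $m_i$ (Section \ref{sec:or}). Section \ref{sec:compile} reduces the task to finding an unsolvable system of interval conditions that is triangular modulo $m_i$. Sections \ref{sec:prime} and \ref{sec:general} construct such systems.

Several ideas come from \cite[\S3]{GGWZ}. Our gate is their Lemma 3.1, and our mixer and chain of guards adapt their Lemma 3.2 and Proposition 3.3. The substitution argument in Lemma \ref{lem:subst} and the system used for (a) are also theirs. The main new ingredients are the separate treatment of any number of factors and the systems for (b) and (c), whose sizes are bounded independently of $n$. The proof of Theorem \ref{thm:main} is self-contained.

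\section{OR gadgets}\label{sec:or}

All variables take values in $\{0,1\}$. Forms have coefficients and values in $\Z/n\Z$. A \emph{linear} form has no constant term, while an \emph{affine} form may have one. We write $x\vee y=\max(x,y)$, and $[a,b]$ for an interval of integers or its image modulo $n$.

Let $m\mid n$. An \emph{OR gadget modulo $m$ of rank $\rho$} consists of two input variables $z,w$, exactly $\rho(n-1)$ further variables, $\rho$ homogeneous linear equations over $\Z/n\Z$, and a linear form $U$, such that
\begin{itemize}
\item every Boolean solution satisfies $U\equiv z\vee w\pmod m$;
\item the only Boolean solution with $z=w=0$ is the zero solution.
\end{itemize}
We do not require that solutions exist for every input.

\begin{lemma}\label{lem:subst}
Let $n=m_1\cdots m_t$ with the $m_i>1$ pairwise coprime. If for each $i$ there is an OR gadget modulo $m_i$ of rank at most $\rho_i$, then \eqref{eq:main} holds with $\rho=\sum\rho_i$.
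\end{lemma}

\begin{proof}
Increasing $\rho$ weakens \eqref{eq:main}, so we may assume that the ranks equal $\rho_i$. Give the gadgets common inputs and otherwise disjoint variables. By the Chinese remainder theorem there is a linear form $U$ congruent to the $i$th output form modulo $m_i$ for all $i$. This gives an OR gadget modulo $n$ of rank $\rho$. For each of its variables $x$, let $U_x$ be the coefficient of $x$ in $U$, and let $\mathbf c_x\in C_n^\rho$ be the column of coefficients of $x$ in the equations.

Let $S$ be zero-sumfree over $C_n^j$, and let $a$ be one of its terms. Embed $S$ in $C_n^j\oplus C_n^\rho$ and replace this term by the $\rho(n-1)+2$ terms $(U_xa,\mathbf c_x)$. Consider a zero-sum subsequence of the new sequence. The indicators of the new terms in it form a solution of the gadget. These terms therefore contribute $(z\vee w)a$ to the first component. Since $S$ is zero-sumfree, no old term is used and $z=w=0$. Hence no new term is used either. So the new sequence is zero-sumfree. The rank has increased by $\rho$ and the length by $\rho(n-1)+1$.

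Start with $n-1$ copies of a generator of $C_n$ and apply this step $\lfloor(r-1)/\rho\rfloor$ times. For each remaining coordinate add $n-1$ copies of its generator. The result is zero-sumfree over $C_n^r$ and has length $r(n-1)+\lfloor(r-1)/\rho\rfloor$.
\end{proof}

\section{From unsolvable block systems to OR gadgets}\label{sec:compile}

In Sections \ref{sec:compile}--\ref{sec:general} we fix $n=mm'$ with $m,m'>1$ coprime. Let $e\in[2,n-1]$ satisfy $e\equiv1\pmod m$ and $e\equiv0\pmod{m'}$, and put $f=1-e$. Then $m\mid f$, and in $\Z/n\Z$ we have $e^2=e$, $f^2=f$ and $ef=0$.

A \emph{block system} consists of disjoint sets of variables $B_1,\dots,B_s$, called blocks, a set of $b$ \emph{marked} variables among them, and one form
\begin{equation}\label{eq:block}
 F_j=Y_j+A_j+mM_j
\end{equation}
for each block. Here $K_j=|B_j|\in[1,n-1]$, and
\begin{itemize}
\item $Y_j$ is the sum of the variables in $B_j$;
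\item $A_j$ is an affine form in the variables of $B_1,\dots,B_{j-1}$;
\item $M_j$ is a linear form in the marked variables, which may lie in any block.
\end{itemize}
A \emph{solution} is a Boolean assignment with $F_j\notin[1,K_j]$ in $\Z/n\Z$ for every $j$. The \emph{cost} of the system is $s+6b+6$.

\begin{proposition}\label{prop:compile}
If a block system of cost $\rho$ has no solution, then there is an OR gadget modulo $m$ of rank $\rho$.
\end{proposition}

We use two operations, each of which adds one equation and $n-1$ variables. All equations are imposed simultaneously, so a form may involve variables introduced by other operations, in any order.

\subsection*{Tests}
A \emph{test} introduces $K$ \emph{principal} variables and $n-1-K$ slack variables. The slack variables occur only in the equation
\[F+(\text{sum of the slack variables})=0,\]
where $F$ is a chosen linear form. This equation implies $F\notin[1,K]$. If $F=0$, it implies that the slack variables vanish. For $K=1$ we speak of the test $F\ne1$.

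\subsection*{Gates}
Given a linear form $u$, a \emph{gate} introduces $\xi_1,\dots,\xi_{n-1}$ and the equation $u+\xi_1+\dots+\xi_{n-1}=0$. Its output is the linear form $G(u)=-(\xi_1+\dots+\xi_{e-1})$. For $u=0,1,2$, respectively none, all, or all but one of the $\xi_i$ equal $1$. Hence
\begin{equation}\label{eq:gate}
 G(u)=\begin{cases}0&\text{if }u=0,\\ f&\text{if }u=1,\\ f+\tau\ \text{ for some }\tau\in\{0,1\}&\text{if }u=2.\end{cases}
\end{equation}

\subsection*{Mixers}
Fix the input variable $z$. For two variables $x,y$, use two gates to form
\[\beta_x=G(z+x)-fz,\qquad \beta_y=G(z+y)-fz .\]
By \eqref{eq:gate}, $\beta_x=fx$ if $z=0$, and $\beta_x\in\{0,x\}$ if $z=1$. The same holds for $y$. Add the test
\[v+f(y-\beta_y)+e\beta_x\ne1\]
with a new principal variable $v$, and put $\mu(y,x)=(y-\beta_y)+\beta_x-v$. We claim that
\begin{equation}\label{eq:mixer}
 \mu(y,x)=ey+fx\ \text{ if }z=0,\qquad \mu(y,x)\in\{0,1\}\ \text{ if }z=1 .
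\end{equation}
If $z=0$, then $y-\beta_y=ey$ and the test reads $v\ne1$, which gives the first claim. If $z=1$, then $y-\beta_y$ and $\beta_x$ lie in $\{0,1\}$. When they differ, $\mu(y,x)=1-v$. When both equal $\epsilon$, the test reads $v+\epsilon\ne1$, so $v=\epsilon$ and $\mu(y,x)=\epsilon$.

\subsection*{Guards}
Let $x,w$ be variables. A \emph{guard on $(x,w)$} uses a new variable $y$, the two gates giving $\beta_x,\beta_y$, and the mixer $c=\mu(y,x)$. In a \emph{short} guard put $d=\beta_y$. In a \emph{long} guard put $d=\mu(x,y)$, using the same two gates and one more test. In both cases add a gate with output $\gamma=G(c+d)$, and add the test
\begin{equation}\label{eq:guard}
 ec+f(\gamma-w)\ne1
\end{equation}
whose principal variable is $y$. The outputs of the guard are $c$ and $U=w+\gamma$. A short guard uses five operations and a long guard uses six.

\begin{lemma}\label{lem:guard}
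Every solution of the equations of a guard has these properties.
\begin{enumerate}
\item[(i)] If $z=1$, then $c\in\{0,1\}$ and $U\equiv w\vee c\pmod m$.
\item[(ii)] If $z=0$, then $c\equiv x\pmod{m'}$.
\item[(iii)] Suppose that $z=0$, and that either $x=0$, or the guard is long and $x=w$. Then $U\equiv w\pmod m$.
\item[(iv)] If $z=x=w=0$, then all variables of the guard vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $c=1$ and $d\in\{0,1\}$. Then $\gamma=f+\tau$ with $\tau\in\{0,1\}$, and \eqref{eq:guard} reads $1+f(\tau-w)\ne1$. So $\tau\ne w$, and $U\equiv w+\tau=1\pmod m$. We have shown
\begin{equation}\label{eq:on}
 c=1,\ d\in\{0,1\}\quad\Longrightarrow\quad U\equiv1\pmod m .
\end{equation}

If $z=1$, then $c,d\in\{0,1\}$. For $c=0$ we get $\gamma=fd$, so $U\equiv w\pmod m$. Together with \eqref{eq:on} this proves (i). Part (ii) follows from \eqref{eq:mixer}.

If $z=x=0$, then $c=ey$ and $d=fy$ in both kinds of guard. Thus $c+d=y$, $\gamma=fy$ and $U\equiv w\pmod m$. If also $w=0$, then \eqref{eq:guard} reads $y\ne1$, so $y=0$. The principal variables of the mixers vanish because $z=0$. Now all gate inputs and all tested forms are zero, which proves (iv).

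The remaining case of (iii) is a long guard with $z=0$ and $x=w=1$. If $y=0$, then $c+d=f+e=1$, so $\gamma=f$ and $U\equiv1\pmod m$. If $y=1$, then $c=d=1$ and \eqref{eq:on} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compile}]
Let $x_1,\dots,x_b$ be the marked variables. The gadget has inputs $z,w_0$ and the following parts.
\begin{enumerate}
\item For $1\le i\le b$, a short guard on $(x_i,w_{i-1})$, with outputs $c_i,U_i$.
\item A long guard on $(w_0,w_b)$, with outputs $c_*,U$. The form $U$ is the output of the gadget.
\item For $1\le i\le b$, a test with principal variable $w_i$:
\begin{equation}\label{eq:link}
 w_i+eU_i+f(z+c_*)\ne1 .
\end{equation}
\item For $1\le j\le s$, a test whose principal variables are those of $B_j$:
\begin{equation}\label{eq:blocktest}
 Y_j+\widetilde A_j+mM_j(x_1-c_1,\dots,x_b-c_b)\notin[1,K_j].
\end{equation}
Here $\widetilde A_j$ is $A_j$ with its constant term multiplied by $z$.
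\end{enumerate}
There are $5b+6+b+s=\rho$ operations. Every variable other than $z,w_0$ is introduced by exactly one of them, so there are $\rho(n-1)$ such variables. Consider a Boolean solution.

\emph{Case $z=1$.} Suppose that $U\not\equiv1\pmod m$. By Lemma \ref{lem:guard}(i), $c_*=w_b=0$. Whenever $i\ge1$ and $w_i=0$, condition \eqref{eq:link} reads $eU_i+f\ne1$. Then $U_i\not\equiv1\pmod m$, so $c_i=w_{i-1}=0$. By downward induction all $c_i$ vanish. But now \eqref{eq:blocktest} says that the block system has a solution, a contradiction. Hence $U\equiv1\pmod m$.

\emph{Case $z=0$.} By Lemma \ref{lem:guard}(ii), $m(x_i-c_i)=0$ for all $i$. If the variables of $B_1,\dots,B_{j-1}$ vanish, then \eqref{eq:blocktest} reads $Y_j\notin[1,K_j]$, so those of $B_j$ vanish too. Thus all block variables are zero. By Lemma \ref{lem:guard}(iii), $U_i\equiv w_{i-1}\pmod m$, and by (ii), $c_*\equiv w_0\pmod{m'}$. If $w_{i-1}=w_0$, then \eqref{eq:link} reads $w_i+w_0\ne1$, so $w_i=w_0$. Hence all $w_i$ equal $w_0$. Part (iii) for the long guard now gives $U\equiv w_0\pmod m$.

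Finally, let $z=w_0=0$. Then all block variables and all $w_i$ vanish. By Lemma \ref{lem:guard}(iv), so do all variables of the guards. The forms in \eqref{eq:link} and \eqref{eq:blocktest} are then zero, so their slack variables vanish as well.
\end{proof}

\section{The systems for (a) and (b)}\label{sec:prime}

\begin{proposition}\label{prop:a}
There is a block system of cost $6(n-m')+13$ with no solution.
\end{proposition}

\begin{proof}
Take one block of $n-1$ variables and mark $n-m'+1$ of them. Let $Z$ be the sum of the marked variables, and put $F_1=Y_1+1-fZ$. Modulo $m'$, this is $1$ plus the sum of the $m'-2$ unmarked variables. So $F_1$ is never zero, that is, $F_1\in[1,n-1]$. The cost is $1+6(n-m'+1)+6$.
\end{proof}

The other two systems follow a common plan. The first block has $m$ variables, with sum $X\in[0,m]$, and its form $F_1$ is chosen last. The later blocks compute, modulo $m'$, the representative of $X\bmod m$ in $[1,m]$. We can then choose $F_1$ to equal this representative, so that the first condition always fails.

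Let $A$ be an affine form in the variables already present. A \emph{residue block with input $A$} consists of one new marked variable $v$, with the form
\[e(v+A)+f=v+(eA+f)-fv .\]
This has the shape \eqref{eq:block} because $m\mid f$. Its condition says that $v+A\not\equiv1\pmod m$. Hence
\begin{equation}\label{eq:residue}
 A\equiv0\pmod m\ \Longrightarrow\ v=0,\qquad A\equiv1\pmod m\ \Longrightarrow\ v=1 .
\end{equation}

\begin{proposition}\label{prop:b}
If $m=p$ is prime, there is a block system of cost $13p$ with no solution.
\end{proposition}

\begin{proof}
The first block consists of $p$ marked variables with sum $X$. For $j=1,\dots,p-1$ add a residue block with variable $v_j$ and input
\[\lambda_j(X-1-v_1-\dots-v_{j-1}),\qquad\text{where }\lambda_j(p-j)\equiv1\pmod p .\]
Suppose that these $p-1$ conditions hold. Let $a_0\in[0,p-1]$ be the residue of $X-1$ modulo $p$, and define the integers $a_j=a_{j-1}-v_j$.

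We claim that $a_j\in[0,p-1-j]$. Assume that $a_{j-1}\in[0,p-j]$. By \eqref{eq:residue}, $v_j=0$ if $a_{j-1}=0$, and $v_j=1$ if $a_{j-1}=p-j$. For the values in between, either value of $v_j$ leaves $a_j$ in the required interval. This proves the claim.

In particular $a_{p-1}=0$. So $W=1+v_1+\dots+v_{p-1}$ satisfies $W\in[1,p]$ and $W\equiv X\pmod p$. Put $F_1=X+f(W-X)$, which has the shape \eqref{eq:block}. It is congruent to $W$ modulo both $p$ and $m'$, so $F_1\in[1,p]$. Thus there is no solution. There are $p$ blocks and $2p-1$ marked variables, and the cost is $p+6(2p-1)+6=13p$.
\end{proof}

\section{A system of polynomial cost for every modulus}\label{sec:general}

The preceding proof inverts $1,\dots,p-1$ modulo $p$, so it does not extend to proper prime powers. In this section we compute the indicator of $X\ge1$ by a recursion that needs no division modulo $m$.

\begin{proposition}\label{prop:c}
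There is a block system of cost at most $Cm^7$ with no solution.
\end{proposition}

If $n\le6m$, this follows from Proposition \ref{prop:a}. So assume $n>6m$. All blocks below have size at most $6m$, and hence are admissible.

We add blocks one at a time. All assertions about values refer to the assignments that satisfy the conditions imposed so far; they remain true when more blocks are added. An affine form \emph{represents} an integer-valued function $\phi$ of the variables \emph{modulo $d$} if it is congruent to $\phi$ modulo $d$ on these assignments. We use $d=n$ and $d=m'$. Note that $m$ is invertible modulo $m'$, and that
\begin{equation}\label{eq:lift}
 H\text{ represents }\phi\text{ modulo }m'\quad\Longrightarrow\quad mH\text{ represents }m\phi\text{ modulo }n .
\end{equation}

Suppose that $A$ represents $u$ modulo $n$. A \emph{comparison block of size $K$ with input $u$} consists of $K$ new unmarked variables with sum $Y$, and has the form $Y+A$. Its condition implies that the integer $Y+u$ is not in $[1,K]$. Since $0\le Y\le K$, we get
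\begin{equation}\label{eq:compare}
 u\le0\ \Longrightarrow\ 0\le Y\le-u,\qquad u\ge1\ \Longrightarrow\ K+1-u\le Y\le K .
\end{equation}
The next two lemmas add only comparison blocks and residue blocks.

\begin{lemma}[Products]\label{lem:product}
Suppose that $\phi$ and $\psi$ are represented modulo $m'$ by forms in at most $L$ and $L'$ variables, where $L,L'\ge1$. After adding at most $2LL'$ blocks, $\phi\psi$ is represented modulo $m'$ by a form in at most $(m+3)LL'$ variables.
\end{lemma}

\begin{proof}
Let $x,y$ be variables, possibly equal. Add a comparison block of size $m$ with input $x+y$ and sum $Y$. By \eqref{eq:compare}, $Y=0$ if $x=y=0$, and $Y\in\{m-1,m\}$ otherwise. Add a residue block with input $-Y$ and variable $v$. By \eqref{eq:residue}, $v=1$ exactly when $Y=m-1$. Thus $Y+v=m(x\vee y)$, and
\[xy\equiv x+y-m^{-1}(Y+v)\pmod{m'} .\]
Expand the product of the two forms and apply this to each of the at most $LL'$ products of variables. The resulting affine form has at most $L+L'+(m+1)LL'\le(m+3)LL'$ variables.
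\end{proof}

Repeated use of this lemma alone would produce exponentially long forms. The next lemma avoids this. A long form is used only as input to further blocks, and a short form is then read off from those blocks.

\begin{lemma}[Compression]\label{lem:compress}
Let $k\ge1$ with $2^k<4m$, and put $L_k=(3\cdot2^k-5)m$. Let $a$ take values in $[0,2^k-1]$ and be represented modulo $n$ by a form in any number of variables. Let $h=\lfloor a/2^{k-1}\rfloor\in\{0,1\}$. After adding at most $90m^48^k$ blocks, there is a set $V$ of at most $L_k$ variables such that both $a$ and $h$ are represented modulo $m'$ by forms in the variables of $V$.
\end{lemma}

\begin{proof}
For $k=1$, add a comparison block of size one with input $a$. By \eqref{eq:compare}, its variable equals $a=h$.

Let $k\ge2$ and $g=2^{k-1}-1$. Then $1\le g\le2m-2$ and $a\in[0,2g+1]$, and $h=1$ exactly when $a-g\ge1$. Write $L=L_{k-1}$.

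\emph{Step 1: a long form for $h$.} Add a comparison block of size $3g$ with input $a-g$. By \eqref{eq:compare}, at most $g$ of its variables differ from $h$. Split the variables into three groups of size $g$, with sums $a_1,a_2,a_3\in[0,g]$. Apply the induction hypothesis to each $a_i$. This represents $h_i=\lfloor a_i/2^{k-2}\rfloor$ modulo $m'$ by a form in at most $L$ variables.

Since $2^{k-2}=(g+1)/2$, the bit $h_i$ is the majority value in group $i$. If $h_i\ne h$, then at least $(g+1)/2$ variables of that group differ from $h$. This can happen for at most one $i$. Hence $h$ is the majority of $h_1,h_2,h_3$, that is,
\[h=h_1h_2+h_3(h_1+h_2-2h_1h_2).\]
Apply Lemma \ref{lem:product} to $h_1,h_2$. The expression in parentheses then has a form in at most $(m+5)L^2$ variables. Apply the lemma again to multiply it by $h_3$. These two products use at most $2L^2+2(m+5)L^3$ blocks. Now $h$ is represented modulo $m'$, so by \eqref{eq:lift}, $mh$ is represented modulo $n$.

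\emph{Step 2: halving the range in two ways.} For $j=2,3$, add a comparison block of size $jm-g-1\ge1$ with input $a-g$. Call its sum $Z_j$, and put
\[u_j=a+Z_j-jmh .\]
If $h=0$, then \eqref{eq:compare} gives $0\le a+Z_j\le g$. If $h=1$, then it gives
\[jm\le a+Z_j\le(2g+1)+(jm-g-1)=jm+g .\]
In both cases $u_j\in[0,g]$. By Step 1, $u_j$ is represented modulo $n$. So we may apply the induction hypothesis to $u_2$ and $u_3$. Each is then represented modulo $m'$ by a form in at most $L$ variables.

\emph{Step 3: short forms.} The definitions of $u_2,u_3$ give
\[mh=Z_3-Z_2+u_2-u_3,\qquad a=u_2-Z_2+2mh .\]
Let $V$ consist of the variables in $Z_2,Z_3$ and those in the short forms for $u_2,u_3$. These identities represent $h$ and $a$ modulo $m'$ by forms in $V$, and $|V|\le5m+2L=L_k$.

It remains to count blocks. We used the induction hypothesis five times. Since $m\ge2$ and $L\le3m2^{k-1}$, the number of other blocks is at most
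\[3+2L^2+2(m+5)L^3\le10mL^3\le270m^48^{k-1}.\]
The total is at most $(5\cdot90+270)m^48^{k-1}=90m^48^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:c}]
Start with a block of $m$ variables with sum $X$, without yet imposing its condition. Choose $k$ with $m\le2^{k-1}<2m$, and apply Lemma \ref{lem:compress} to $a=X+2^{k-1}-1\in[0,2^k-1]$. Here $h=1$ exactly when $X\ge1$. We obtain an affine form $H$ in at most $L_k\le12m^2$ variables that represents $h$ modulo $m'$. Mark these variables, and give the first block the form
\[F_1=X+m(1-H).\]
This has the shape \eqref{eq:block}. Suppose that all the later conditions hold. By \eqref{eq:lift}, $F_1=m$ if $X=0$, and $F_1=X$ otherwise. Thus $F_1\in[1,m]$, and the system has no solution.

Since $8^k<64m^3$, there are at most $1+5760m^7$ blocks. Each marked variable belongs to a residue block or occurs in $H$, so there are at most $5760m^7+12m^2$ of them. The cost is at most $40320m^7+72m^2+7\le Cm^7$.
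\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $i$ take $m=m_i$ and $m'=n/m_i$. These are coprime, and $m'>1$ because $t\ge2$. Proposition \ref{prop:a}, \ref{prop:b} or \ref{prop:c} gives a block system of cost at most $\rho_i$ with no solution. Proposition \ref{prop:compile} turns it into an OR gadget modulo $m_i$ of rank at most $\rho_i$. Now apply Lemma \ref{lem:subst}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $n=\prod_{p\le x}p$. The prime number theorem gives $\log n\sim x$ and $\sum_{p\le x}p\sim x^2/(2\log x)$. Part (i) follows from $R(n)\le1+13\sum_{p\le x}p$.

For (ii), fix $0<\epsilon<1$ and take $x=(1-\epsilon)\sqrt{(r\log r)/13}$. Then $13\sum_{p\le x}p\sim(1-\epsilon)^2r$. For large $r$, Theorem \ref{thm:main} gives $\D(C_n^r)>r(n-1)+1$. Hence $\log N(r)\ge\log n\sim x$.

For (iii), put $T=(\log x)^{1/9}$. The series $\sum_p\sum_{a\ge2}p^{-a}$ converges, so only $o(x)$ integers $n\le x$ have a divisor $p^a>T$ with $a\ge2$. Discard these, the prime powers, and all $n\le\sqrt x$. Factor each remaining $n$ into its $\omega(n)$ coprime prime powers. Using (b) for the primes and (c) for the proper powers gives
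\[R(n)\le1+\rho\le1+13\,\omega(n)P^+(n)+CT^8 .\]
As $\omega(n)=o(\log n)$ and $T^8=o(\log n)$, this is at most $P^+(n)\log n$ for large $x$. By Dickman's theorem \cite[Chapter III.5]{Ten}, for $0<\theta'<1$ the integers with $P^+(n)\le n^{\theta'}$ have a positive density, which tends to $1$ as $\theta'\to1$. Taking $\theta'=\theta^2$ completes the proof.
\end{proof}

Finally we justify the comparison with $\rho=5k-1$ for $n=2k$, $k$ odd. The proof of (iii) shows that $\rho=o(n)$ outside a set of density zero, which gives the claim for almost all $k$. If $k$ is odd, squarefree and composite, write $k=k_1k_2$ with $k_1,k_2\ge3$. Then $\sum_{p\mid k}p\le k_1+k_2\le k/3+3$. So (b) gives $\rho\le13k/3+65$, which is less than $5k-1$ for $k>99$.

\end{document}
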